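\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Critical rotation frequency of a trapped BCS gas at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the energy of a vortex line in a rotating, harmonically trapped
Fermi superfluid at $T=0$ from Eilenberger theory. The gas is large and
weakly coupled, with the ratio of the BCS exponent to
$\ln(\epsilon_F/\hbar\omega_\perp)$ held fixed. We obtain the thermodynamic
critical rotation frequency in closed form and prove a bound on the
remainder. The standard expression is too small already at leading order,
because an outer shell of the cloud contributes neither to the energy of
the vortex nor to the energy it gains from the rotation. We also treat
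curved lines, and show that the axial one is favored first in spherical and
oblate traps.
\end{abstract}

\maketitle

Quantized vortices gave direct evidence that a trapped Fermi gas can be
superfluid~\cite{Zwierlein}. The rotation frequency at which the first of
them lowers the energy was estimated for a dilute gas at $T=0$ by Bruun and
Viverit~\cite{BV}. They added up the energies of locally uniform slices of
the cloud, divided by an angular momentum of $\hbar$ per pair, and found
\begin{equation}
\Omega^{\rm BV}_{c1}=\frac{\hbar}{mR_\perp^2}
\left[\frac32\ln\left(\frac{2^{4/3}\pi D}{e^{5/2}}
\frac{\epsilon_F}{\hbar\omega_\perp}\right)-\frac{16}{3\pi\lambda_0}\right].
\label{BV}
\end{equation}
Here $R_\perp$ is the radius of the cloud, $\omega_\perp$ the radial trap
frequency, $\lambda_0=2k_F|a|/\pi$ the coupling at the center, and $D$ a
constant describing the vortex core. Nygaard \emph{et al.}~\cite{Nygaard}
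later found $D\simeq2.5$ by solving the Bogoliubov--de Gennes equations in
a uniform cylinder. It has also been recognized that rotation breaks pairs
in the outer part of the cloud~\cite{Bausmerth,Urban}. The work closest to
ours is that of Warringa and Sedrakian~\cite{Warringa}, who included this
effect in a numerical calculation of the critical frequency for a trap
without axial confinement. To our knowledge no analytical replacement for
Eq.~(\ref{BV}) has been given.

In this paper we derive one from the quasiclassical theory of the trapped
gas. We use neither a local density approximation nor a model of the core,
and we minimize over the amplitude of the pairing field. The result,
Eq.~(\ref{Oc}), differs from Eq.~(\ref{BV}) in the leading term, so no
choice of $D$ can reconcile the two.

Section~\ref{basic} specifies the regime and the energy functional. In
Sec.~\ref{bounds} we bound the gap and the current, which controls the
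core and the edge of the superfluid. In Sec.~\ref{interior} we show that
the current has the London form elsewhere. These results are combined in
Sec.~\ref{formation} to give the vortex energy and the critical frequency.
Lines of different shape are compared in Sec.~\ref{shape}, and
Sec.~\ref{conclusion} contains a summary. Some general properties of the
quasiclassical equations are derived in the Appendix.

\section{Basic considerations}\label{basic}

We consider $N_\sigma$ atoms of mass $m$ in each of two spin states, with
scattering length $a<0$, in the potential
$V=m(\omega_\perp^2\rho^2+\omega_z^2z^2)/2$. The radii of the cloud are
$R_\perp=(2\epsilon_F/m\omega_\perp^2)^{1/2}$ and $R_z=\lambda_TR_\perp$,
where $\lambda_T=\omega_\perp/\omega_z$. With
$u({\bf r})=(1-V/\epsilon_F)^{1/2}$, the density of one species is
$n_0u^3$. A uniform gas of that density has the gap~\cite{GMB}
\begin{equation}
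\Delta_0({\bf r})=c\,\epsilon_Fu^2e^{-1/\lambda_0u},\qquad c=(2/e)^{7/3}.
\end{equation}
The two parameters of the problem are
\begin{equation}
\Lambda=\ln\frac{\epsilon_F}{\hbar\omega_\perp},\qquad
\eta=\frac1{\lambda_0\Lambda},
\end{equation}
in terms of which $\Delta_0/\hbar\omega_\perp=cu^2e^{\Lambda(1-\eta/u)}$.
We take $\Lambda\to\infty$ with $0<\eta<1$ fixed. The gas then becomes
dilute, and the coherence length at its center becomes much smaller than
$R_\perp$. These are the conditions assumed in Ref.~\cite{BV}. In the
shell $u<\eta$, however, the local coherence length exceeds the size of
the cloud. The parameter $\eta$ is not small in practice: a spherical trap
with $k_F|a|\le0.4$ and $N_\sigma\le10^8$ has $\eta>0.58$.

From now on lengths are measured in $R_\perp$, times in $1/\omega_\perp$
and single-particle energies in $\hbar\omega_\perp$. An atom at the Fermi
surface has speed $u\le1$. A dot denotes the derivative along its
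classical orbit in the trap, and we note that $|\dot u|$ is bounded.
The integral over the Fermi surface,
\begin{equation}
\av{Z}=\int d^3r\,u\int\frac{d^2\hat p}{4\pi}\,Z({\bf r},\hat{\bf p}),
\end{equation}
is invariant under the motion, so that $\langle\dot Z\rangle=0$.

The pairing field is $fe^{i\kappa\theta}$, where $\kappa$ is the winding
number and $f\ge0$ is any bounded Lipschitz function. The phase $\theta$
winds once around a line $\gamma$. The main example is the $z$ axis, with
$\theta$ the azimuthal angle. More generally, $\gamma$ may be any fixed
smooth simple curve that is closed or ends outside the cloud, and that is
nowhere tangent to the surface $u=\eta$. If $b$ is the distance from
$\gamma$, we require
\begin{equation}
\big||\nabla\theta|-1/b\big|\le Cb^{-1/2},\qquad
|\nabla\nabla\theta|\le Cb^{-2}.
\label{phase}
\end{equation}
The Biot--Savart field of the line has these properties. The condition on
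tangency implies
\begin{equation}
\int_{|u-\eta|\le x}\frac{d^3r}{b}\le Cx\qquad(x>0).
\label{layer}
\end{equation}

We work with Eilenberger's quasiclassical form of weak-coupling BCS
theory~\cite{Eilenberger}, applied along the orbits of the
trap~\cite{Baranov} and written in Riccati variables~\cite{Schopohl}. In
the frame rotating with frequency $\Omega$, the phase and the rotation
enter through the Doppler shift
\begin{equation}
U_\kappa={\bf v}\cdot\left(\frac\kappa2\nabla\theta
-\tilde\Omega\,{\bf e}_z\times{\bf r}\right),\qquad
\tilde\Omega=\frac{m\Omega R_\perp^2}{\hbar}.
\end{equation}
For each Matsubara frequency $\nu>0$, the amplitudes $\alpha_\pm$ are the
solutions of
\begin{equation}
\pm\dot\alpha_\pm=f-2(\nu+iU)\alpha_\pm-f\alpha_\pm^2
\label{riccati}
\end{equation}
that stay inside the unit disk. In units of $3\hbar^2n_0R_\perp/m$, the
energy relative to the rotating normal gas is
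\begin{equation}
F[f,U]=\av{\int_0^\infty\! d\nu\left[
\frac{f^2}{\sqrt{\nu^2+\Delta_0^2}}-2f\re\alpha_+\right]}.
\label{F}
\end{equation}
Its first variation is (see the Appendix)
\begin{multline}
\delta F=\av{j\,\delta U}\\
+\av{2\,\delta f\int_0^\infty\! d\nu
\left[\frac{f}{\sqrt{\nu^2+\Delta_0^2}}-\re h\right]},
\label{var}
\end{multline}
where $j=2\int_0^\infty d\nu\,\im g$ is the current along the orbit and
\begin{equation}
g=\frac{1-\alpha_+\alpha_-}{1+\alpha_+\alpha_-},\qquad
h=\frac{\alpha_++\alpha_-}{1+\alpha_+\alpha_-}.
\end{equation}
Stationarity in $f$ gives the gap equation, and a uniform superfluid in
slow motion has the London current $j=2U$.

Equation~(\ref{F}) is our model, and we make no further approximations.
We want to compare $F_\kappa=\inf_fF[f,U_\kappa]$ with $F_0$ for
$0\le\tilde\Omega\le C_0\Lambda$, where $C_0$ is arbitrary. Below, $U$
stands for any $U_s$ with real $0\le s\le\kappa$ and $\tilde\Omega$ in
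this range. The letter $C$ denotes constants that are independent of
$\Lambda$ and $f$. They may depend on $\eta$, $\lambda_T$, $\kappa$,
$\theta$ and $C_0$.

\section{Gap and current near the core and the edge}\label{bounds}

We first show that the proximity effect cannot make $f$ large in the outer
shell. Writing $x_+=\max(x,0)$, define
\begin{equation}
w=K\left[\Delta_0+\frac{\Lambda}{1+\Lambda(\eta^2-u^2)_+}\right].
\label{w}
\end{equation}
Differentiation of $\Delta_0$ gives
\begin{equation}
|\dot\Delta_0|\le C\Lambda\times
\begin{cases}\Delta_0,&u\ge\eta,\\ e^{-\Lambda(\eta-u)},&u<\eta.\end{cases}
\label{dDelta}
\end{equation}
Hence $|\dot w|\le Cw^2/K$, and we choose the constant $K\geq1$ so large
that $|\dot w|\le w^2$.

Suppose that $f\le w$. Equation~(\ref{riccati}) implies
$d|\alpha_+|/dt\le w-2\nu|\alpha_+|$. For $\tau\le1/2w(t)$ we have
$w(t-\tau)\le w(t)[1+2\tau w(t)]$. Integrating over this interval from an
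initial value $|\alpha_+|\le1$, and treating $\alpha_-$ in the same way
with time reversed, we find
\begin{equation}
|\alpha_\pm|\le e^{-\nu/w}+\frac{w}{2\nu}+\frac{w^2}{2\nu^2}
\le\frac{w}{2\nu}+\frac{2w^2}{\nu^2}.
\label{alphabound}
\end{equation}
For $\nu\ge4w$ it follows that $|\alpha_\pm|\le w/\nu$,
$|g-1|\le Cw^2/\nu^2$ and $|h|\le w/\nu+Cw^2/\nu^2$.

Low frequencies are harder to treat directly, since Andreev levels may lie
at zero energy. They are controlled by analyticity. We show in the
Appendix that for every $W>0$
\begin{equation}
\int_0^Wd\nu\,|\im G(\nu)|\le3W|G(W)|,\quad G=g,\ g+ih.
\label{herglotz}
\end{equation}
With $W=4w$ this gives
\begin{equation}
|j|\le Cw
\label{j1}
\end{equation}
and $\int_0^{4w}|\re h|\,d\nu\le Cw$. At a point where $f=w$, the
frequency integral in Eq.~(\ref{var}) is therefore at least
\begin{equation}
w\left[\operatorname{arsinh}(4w/\Delta_0)-C\right]\ge w\,[\ln8K-C].
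\end{equation}
The constant here does not depend on $K$, so we can fix $K$ such that the
right-hand side is positive.

Now let $f$ be arbitrary and consider $\min(f,xw)$ for $x\ge1$. This
function equals $f$ for large $x$. The above estimates hold with $xw$ in
place of $w$, so lowering $x$ to $1$ can only lower $F$. We may thus
assume $f\le w$ from now on.

A second bound on the current is almost independent of the size of $f$. To
obtain it we introduce, for either sign,
\begin{equation}
q=\frac{2\nu\alpha}{1-|\alpha|^2},\quad S=\sqrt{\nu^2+|q|^2},\quad
\alpha=\frac q{\nu+S}.
\end{equation}
Equation~(\ref{riccati}) becomes
\begin{equation}
\pm\dot q_\pm=2S_\pm(f-q_\pm)-2iUq_\pm.
\label{q}
\end{equation}
Let $y$ be any of $\im q_+$, $-\im q_+$ and $-\re q_+$. Since $f\ge0$ and
$|q|\le S$, we have $\dot y\le-2S_+(y-|U|)$. Let $\bar U$ be the maximum
of $|U|$ during the preceding time $b/2$. In that time the distance from
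$\gamma$ stays above $b/2$, so $\bar U\le C(1/b+\Lambda)$. As long as
$x=y-\bar U$ is positive it obeys $\dot x\le-2x^2$. Thus $x\le1/b$ at the
end of the interval, whatever its initial value. The same holds for $q_-$,
and for all $\nu>0$ we obtain
\begin{equation}
|U|,\ |\im q_\pm|,\ -\re q_\pm\le\Gamma\equiv C(1/b+\Lambda).
\label{Gamma}
\end{equation}

For $\nu\ge4\Gamma$ this implies $|\im\alpha_\pm|\le\Gamma/2\nu\le1/8$ and
$\re\alpha_\pm\ge-1/8$. Consequently $|1+\alpha_+\alpha_-|\ge3/4$, $|g|$
is bounded, and
\begin{equation}
|\im g|=\frac{2|\im(\alpha_+\alpha_-)|}{|1+\alpha_+\alpha_-|^2}
\le C\frac\Gamma\nu\min\left(1,\frac w\nu\right).
\end{equation}
Using Eq.~(\ref{herglotz}) with $W=4\Gamma$ for the remaining frequencies,
we arrive at
\begin{equation}
|j|\le C\Gamma\left[1+\left(\ln\frac w\Gamma\right)_+\right].
\label{j2}
\end{equation}

These bounds give a first, rough estimate of the energy of the flow. Note
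that $w\le Ce^\Lambda$. We use Eq.~(\ref{j1}) for $b<e^{-\Lambda}$ and
Eq.~(\ref{j2}) elsewhere, which yields $\av{|j|\Gamma}\le C\Lambda^3$.
Integrating Eq.~(\ref{var}) along the straight path from $0$ to $U$ gives
\begin{equation}
|F[f,U]-F[f,0]|\le C\Lambda^3.
\label{rough}
\end{equation}

\section{Current in the interior of the cloud}\label{interior}

We next show that a state of low energy carries the London current
wherever $b\Delta_0$ is large. For this purpose the energy is written as a
sum of squares. The idea is related to the conserved energies built from
the one-dimensional Dirac operator in Ref.~\cite{Koch}, but the identity
we need is elementary.

Let $\Delta_*^2=\Delta_0^2+A^2\Lambda^2$ with a constant $A\ge1$, and put
$E=(\nu^2+\Delta_*^2)^{1/2}$. By Eq.~(\ref{dDelta}),
$|\dot\Delta_*|\le C_1\Lambda\Delta_*$ with $C_1\ge1$ independent of $A$.
For $q=q_+$, Eq.~(\ref{q}) gives $\dot S=2(f\re q-|q|^2)$, and hence
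\begin{gather}
\frac{d}{dt}\ln(\nu+S)=2f\re\alpha_+-2(S-\nu),\\
f^2-2E(S-\nu)=|f-q|^2+(S-E)^2\nonumber\\
\hspace{3cm}+\dot S-(E-\nu)^2.
\end{gather}
The first relation lets us replace $f\re\alpha_+$ by $S-\nu$ in
Eq.~(\ref{F}). We then divide the second by $E$ and use
$\langle\dot S/E\rangle=\langle(S-E)\dot E/E^2\rangle$ and
$\int_0^\infty d\nu\,(E-\nu)^2/E=\Delta_*^2/2$. The result is
\begin{multline}
F[f,U]+\tfrac12\av{\Delta_*^2}={\cal P}
+\av{f^2\ln\frac{\Delta_*}{\Delta_0}}\\
+\av{\int_0^\infty\! d\nu\,\frac{(S-E)\dot E}{E^2}},
\label{sos}
\end{multline}
with
\begin{equation}
{\cal P}=\av{\int_0^\infty\frac{d\nu}E\left[|f-q|^2+(S-E)^2\right]}.
\end{equation}
Since $\int_0^\infty d\nu\,\dot E^2/E^3=\frac23(\dot\Delta_*/\Delta_*)^2$,
the last term in Eq.~(\ref{sos}) is at most ${\cal P}/2+C\Lambda^2$ in
magnitude. Time reversal gives
$\alpha_-({\bf r},\hat{\bf p})=\alpha_+^*({\bf r},-\hat{\bf p})$, so
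${\cal P}$ has the same value when evaluated with $q_-$.

An upper bound on the minimum energy follows from the trial state
$f=\Delta_*$ at $U=0$, with $A=4C_1$. In this case $y=q-\Delta_*$ is real
and obeys $\dot y=-2Sy-\dot\Delta_*$. Put $Z=2C_1\Lambda\Delta_*/E$, so
that $Z\le\Delta_*/2$. When $|y|=Z$ we have $S\ge E/2$, and therefore
\begin{equation}
\frac{d|y|}{dt}\le-C_1\Lambda\Delta_*<-C_1\Lambda Z\le\dot Z.
\end{equation}
The solution thus stays in the strip $|y|\le Z$. As $|S-E|\le|y|$, this
gives ${\cal P}\le C\Lambda^2$. Moreover
$\Delta_*^2\ln(\Delta_*/\Delta_0)\le C\Lambda^3/u$, so the right-hand side
of Eq.~(\ref{sos}) is at most $C\Lambda^3$.

We truncate this trial state at $w$ and apply Eq.~(\ref{rough}). It
follows that both $F_0$ and $F_\kappa$ lie below
$-\av{\Delta_*^2}/2+C\Lambda^3$. Call $f\le w$ \emph{low-lying} if it
attains $F_0$ or $F_\kappa$ to within one unit. By Eqs.~(\ref{rough}) and
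(\ref{sos}), a low-lying $f$ has ${\cal P}\le C\Lambda^3$ for every $U_s$.

This means that $q_\pm$ are close to $\Delta_*$. Define
\begin{equation}
X=\sum_\pm|q_\pm-\Delta_*|,\qquad
{\cal Q}=\Delta_*\int_0^\infty d\nu\,\frac{X^2}{E^2}.
\end{equation}
For $\nu\le\Delta_*$ one has $\big||q|-\Delta_*\big|\le3|S-E|$, and so
$|f-\Delta_*|\le|f-q|+3|S-E|$. Integration over these frequencies gives
$\av{(f-\Delta_*)^2}\le C{\cal P}$. The triangle inequality then yields
\begin{equation}
\av{\cal Q}\le C{\cal P}\le C\Lambda^3.
\label{Q}
\end{equation}

We single out the interior by the cutoff $\chi=\chi_0(b\Delta_0/\Lambda^5)$,
where $\chi_0(x)$ rises smoothly from $0$ at $x=1$ to $1$ at $x=2$. For
large $\Lambda$, the support of $\chi$ has $u>\eta$, $b>e^{-\Lambda}$ and
$\Gamma/\Delta_*\le C\Lambda^{-4}$. The following estimates refer to this
region. For $\nu\ge W=4\Gamma$ we write
\begin{gather}
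\im g=-M_+\im q_+-M_-\im q_-,\nonumber\\
M_\pm=\frac{2\re\alpha_\mp}{(\nu+S_\pm)|1+\alpha_+\alpha_-|^2}.
\end{gather}
At $q_\pm=\Delta_*$ the coefficients equal $M_0=\Delta_*/2E^2$, and the
amplitudes equal $\bar\alpha=\Delta_*/(\nu+E)$. In general
$|\alpha_\pm-\bar\alpha|\le CX/E$. This follows by differentiating
$q/(\nu+S)$ if $X\le E/2$, and from $|\alpha_\pm|<1$ otherwise. Using also
$|S_\pm-E|\le X$ and $|1+\alpha_+\alpha_-|\ge3/4$, we get
\begin{equation}
|M_\pm-M_0|\le\frac{CX}{\nu E},\qquad |g|\le C\frac{\nu+X}{E}.
\end{equation}

Three errors are made when $\im g$ is replaced by $-M_0\im(q_++q_-)$ at
all frequencies. The range $\nu>W$ contributes at most
$C\Gamma\int_W^\infty d\nu\,X/\nu E$, by Eq.~(\ref{Gamma}). The true
integrand at $\nu<W$ contributes at most $C\int_W^{2W}|g|\,d\nu$, as one
sees by averaging Eq.~(\ref{herglotz}) over upper limits between $W$ and
$2W$. The new integrand at $\nu<W$ contributes at most
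$C\Gamma^2/\Delta_*$. By the Schwarz inequality, all three are bounded by
a constant times
\begin{equation}
{\cal R}=\frac{\Gamma^2}{\Delta_*}
+\left(\frac{\Gamma{\cal Q}}{\Delta_*}\right)^{1/2}.
\end{equation}
Next, the imaginary part of Eq.~(\ref{q}) reads
\begin{equation}
-E\im q_\pm=U\Delta_*\pm\tfrac12\im\dot q_\pm+O(\Gamma X).
\end{equation}
The last term again contributes $O({\cal R})$ to the current. Since
$\int_0^\infty d\nu\,\Delta_*^2/E^3=1$, we find
\begin{equation}
j=2U+\int_0^\infty\! d\nu\,\frac{\Delta_*}{2E^3}\im(\dot q_+-\dot q_-)
+O({\cal R}).
\end{equation}

We multiply by $\chi\dot\theta$, average, and integrate the second term by
parts. Equations~(\ref{phase}) and (\ref{dDelta}) give
$|d(\chi\dot\theta)/dt|\le C\Gamma/b$, so this term is bounded by
$C\av{\Gamma^2/b\Delta_*}$. On the support of $\chi$ we have
$\av{\Gamma^2}\le C\Lambda^2$ and $\av{b^{-2}}\le C\Lambda$. Together with
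Eq.~(\ref{Q}), this shows that
\begin{equation}
\big|\langle\chi\dot\theta\,(j-2U)\rangle\big|
\le\frac{C\Lambda^2}{\Lambda^5}
+C\left(\Lambda^3\Lambda^{-4}\Lambda\right)^{1/2}\le C
\label{london}
\end{equation}
for every low-lying $f$.

\section{Vortex formation in the trap}\label{formation}

We now switch on the circulation at fixed low-lying $f$:
\begin{equation}
F[f,U_\kappa]-F[f,U_0]=\frac12\int_0^\kappa ds\,\langle j\dot\theta\rangle.
\label{switch}
\end{equation}
The interior is covered by Eq.~(\ref{london}). The rest of the cloud,
where $b\Delta_0<2\Lambda^5$, consists of three regions. In each we must
bound $\av{|j|/b}$.

In the shell $u\le\eta$ we use $|j|\le Cw$. Equations~(\ref{w}) and
(\ref{layer}) give a contribution $O(\ln\Lambda)$.

For $u>\eta$ and $b>1/\Lambda$ we have $\Delta_0<2\Lambda^6$, which
confines the region to the layer $u-\eta\le C\ln\Lambda/\Lambda$. There
$|j|\le C\Lambda\ln\Lambda$ by Eq.~(\ref{j2}), and Eq.~(\ref{layer}) gives
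$O(\ln^2\Lambda)$.

For $u>\eta$ and $b\le1/\Lambda$, the gap $\Delta_0$ is within a constant
factor of its value $\Delta_\gamma$ at the nearest point of the line. Thus
$w$ is comparable to $w_\gamma=\Delta_\gamma+\Lambda$. By Eq.~(\ref{j1}),
the range $bw_\gamma\le1$ contributes $O(1)$. In the remaining range
$1<bw_\gamma\le C\Lambda^5$, Eq.~(\ref{j2}) leads to the integral
$\int db\,[1+\ln(bw_\gamma)]/b=O(\ln^2\Lambda)$.

The right-hand side of Eq.~(\ref{switch}) is therefore
$\av{\chi(U_\kappa^2-U_0^2)}+O(\ln^2\Lambda)$, whose leading term does not
depend on $f$. A nearly optimal $f$ for $F_0$ bounds $F_\kappa-F_0$ from
above, and a nearly optimal $f$ for $F_\kappa$ bounds it from below. After
averaging over directions we obtain
\begin{multline}
F_\kappa-F_0=\int d^3r\,\chi u^3\left[\frac{\kappa^2}{12}|\nabla\theta|^2
-\frac{\kappa\tilde\Omega}3({\bf e}_z\times{\bf r})\cdot\nabla\theta\right]\\
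+O(\ln^2\Lambda).
\label{diff}
\end{multline}

The two integrals can be expressed through the functions
\begin{equation}
T=u^2(u-\eta)_+,\qquad\psi=(u^5-\eta^5)_+.
\end{equation}
In the first, Eq.~(\ref{phase}) allows us to replace $|\nabla\theta|^2$ by
$1/b^2$ with an error $O(1)$. Distances $b>1/\Lambda$ contribute
$O(\ln\Lambda)$. Shorter distances give, per unit length of the line,
\begin{equation}
2\pi u^3\left(\ln\frac{\Delta_\gamma}{\Lambda^6}\right)_++O(1)
=2\pi\Lambda T+O(\ln\Lambda).
\end{equation}
In the second integral, $\chi$ may be replaced by the indicator function
of $u>\eta$. The two differ only in the thin layer and the thin tube
considered above, which costs $O(\tilde\Omega\ln\Lambda/\Lambda)$. For
$u>\eta$ one has
$u^3\,{\bf e}_z\times{\bf r}=\nabla\times(\psi\,{\bf e}_z)/5$. An
integration by parts turns the volume integral into
$(2\pi/5)\int_\gamma\psi\,dz$. The energy of the vortex line is thus
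\begin{equation}
F_\kappa-F_0=\frac\pi6\left[\kappa^2\Lambda\int_\gamma T\,dl
-\frac{4\kappa\tilde\Omega}5\int_\gamma\psi\,dz\right]+O(\ln^2\Lambda),
\label{line}
\end{equation}
uniformly for $0\le\tilde\Omega\le C_0\Lambda$.

For a vortex on the axis the integrals are elementary. Let
$r_s=(1-\eta^2)^{1/2}$ and $\vartheta=\arccos\eta$. In physical units the
leading term of Eq.~(\ref{line}) is $\kappa^2E_v-\kappa\hbar\Omega N_s$,
where
\begin{align}
E_v&=\frac{\pi\hbar^2n_0R_z\Lambda}{24m}
\left[9\vartheta-\eta r_s(7+2\eta^2)\right],\label{Ev}\\
N_s&=\frac{2N_\sigma}{3\pi}
\left[3\vartheta+\eta r_s(3+2\eta^2-8\eta^4)\right].\label{Ns}
\end{align}
Here $N_s$ is the number of atoms of one species in the region $u>\eta$.
The vortex with $\kappa=1$ is the first to lower the energy, and it does
so at
\begin{gather}
\Omega_{c1}=\frac{\hbar\Lambda}{2mR_\perp^2}
\left[\Phi(\eta)+O\!\left(\frac{\ln^2\Lambda}\Lambda\right)\right],
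\label{Oc}\\
\Phi(\eta)=\frac{9\vartheta-\eta r_s(7+2\eta^2)}
{3\vartheta+\eta r_s(3+2\eta^2-8\eta^4)}.\nonumber
\end{gather}
More precisely, $F_1-F_0$ is positive below the window set by the error
term, and negative above it throughout the range of $\tilde\Omega$
considered.

In the same limit, Eq.~(\ref{BV}) takes the form of Eq.~(\ref{Oc}) with
$\Phi$ replaced by
\begin{equation}
\Phi_{\rm BV}=3-\frac{32\eta}{3\pi},
\end{equation}
whatever the value of $D$. This is what one obtains by integrating
$u^2(u-\eta)$ along the whole axis, including the part where it is
negative, and by setting $N_s=N_\sigma$. It follows that
$\Phi>\Phi_{\rm BV}$ for every $0<\eta<1$.

The difference is $O(\eta^5)$ for small $\eta$, but it is substantial in
the range of practical interest (Table~\ref{tab}). For
$\eta>9\pi/32\simeq0.88$, Eq.~(\ref{BV}) becomes negative, although the
coherence length at the center is still exponentially small compared with
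the cloud. The function $\Phi$ instead tends to $1/2$ as $\eta\to1$. The
leading term of Eq.~(\ref{Oc}) then approaches
\begin{equation}
\frac{\hbar}{4m\lambda_0R_\perp^2}=\frac{\pi\hbar}{8mk_F|a|R_\perp^2},
\end{equation}
which contains no logarithm of the size of the system.

\begin{table}[t]
\caption{The coefficient $\Phi$ of the critical frequency, its counterpart
from Eq.~(\ref{BV}), the lower bound (\ref{anyline}) for lines of any
shape, and the fraction $N_s/N_\sigma$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\eta$&$\Phi$&$\Phi_{\rm BV}$&$\Phi_{\min}$&$N_s/N_\sigma$\\ \hline
0.5&1.39&1.30&1.29&0.94\\
0.6&1.14&0.96&1.08&0.86\\
0.7&0.93&0.62&0.90&0.72\\
0.8&0.75&0.28&0.74&0.51\\
0.9&0.61&$-0.06$&0.61&0.23
\end{tabular}
\end{ruledtabular}
\end{table}

The example of Ref.~\cite{BV}, with $k_F|a|=0.4$ and
$\epsilon_F=200\,\hbar\omega_\perp$, has $\eta\simeq0.74$. At this value
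$\Phi\simeq0.85$, $\Phi_{\rm BV}\simeq0.49$ and $N_s\simeq0.65N_\sigma$.
These numbers compare leading terms only. With $\Lambda\simeq5.3$, the
remainder in Eq.~(\ref{Oc}) need not be small.

\section{Shape of the vortex line}\label{shape}

Equation~(\ref{line}) is the fermionic counterpart of the line energy that
Aftalion and Rivi\`ere derived for a Bose condensate~\cite{AR}. In that
system the vortex can bend in elongated traps, while it is straight in
flat ones~\cite{AJ}. We now examine this question to leading order in
$\Lambda$.

By Eq.~(\ref{line}), a line with $\int_\gamma\psi\,dz>0$ becomes favorable
at the frequency (\ref{Oc}) with $\Phi$ replaced by
$\Phi_\gamma=\frac52\int_\gamma T\,dl\big/\!\int_\gamma\psi\,dz$. For
$u>\eta$,
\begin{equation}
\frac\psi T=u^2+u\eta+\eta^2+\frac{\eta^3}u+\frac{\eta^4}{u^2}
\label{ratio}
\end{equation}
increases with $u$ and is largest at the center. For every line and every
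aspect ratio we therefore have
\begin{equation}
\Phi_\gamma\ge\Phi_{\min}=\frac52\,\frac{1-\eta}{1-\eta^5}.
\label{anyline}
\end{equation}
Table~\ref{tab} shows that bending can lower the threshold by only a few
percent in the practical range of $\eta$.

For $\lambda_T\le1$ it cannot lower the threshold at all. Consider first a
spherical trap, where $T$ and $\psi$ are decreasing functions of
$r\le r_s$. We use a calibration, that is, we bound the line integral by
adding a suitable gradient. Put
\begin{equation}
k=\frac{\int_0^{r_s}T\,dr}{\int_0^{r_s}\psi\,dr},\quad
H=k\psi-T,\quad\bar H=\frac1r\int_0^rH\,dr'.
\end{equation}
By Eq.~(\ref{ratio}), $H=\psi(k-T/\psi)$ is positive and decreasing up to
some radius, and negative beyond it. Since its total integral vanishes,
$H\le\bar H\le H(0)$ and $\bar H(r_s)=0$.

We also have $\bar H\le T$. For $r\ge r_s/2$ this follows from
\begin{equation}
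\bar H=\frac1r\int_r^{r_s}(T-k\psi)\,dr'\le\frac{r_s-r}{r}\,T.
\end{equation}
For $r\le r_s/2$ we have $u^2\ge3/4$ and $u-\eta\ge3(1-\eta)/4$, so that
$T\ge9T(0)/16$. It then suffices to show that $H(0)\le T(0)/2$.
Equation~(\ref{ratio}) gives $\psi/\psi(0)\ge u^2T/T(0)$. Because $T$
decreases, $\int u^2T\,dr\ge\frac23\int T\,dr$. Hence
$k\psi(0)\le\frac32T(0)$, as required.

Now let $\Xi=z\bar H(r)$ for $r\le r_s$ and $\Xi=0$ outside. With $\beta$
the polar angle, we have for $r<r_s$
\begin{equation}
k\psi\,{\bf e}_z-\nabla\Xi=T\cos\beta\,{\bf e}_r
-(k\psi-\bar H)\sin\beta\,{\bf e}_\beta.
\end{equation}
The inequalities $H\le\bar H\le T$ imply $|k\psi-\bar H|\le T$, so this
vector has length at most $T$. The gradient integrates to zero along
$\gamma$, and therefore
\begin{equation}
k\int_\gamma\psi\,dz\le\int_\gamma T\,dl.
\end{equation}
This is the statement $\Phi_\gamma\ge\Phi$, with equality on the axis.

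An oblate trap is mapped onto the spherical one by $z=\lambda_Tz'$. Under
this map $dz=\lambda_Tdz'$ and $dl\ge\lambda_Tdl'$, so the inequality
persists. Equation~(\ref{Oc}) is thus the threshold among all the lines
admitted in Sec.~\ref{basic} when $\lambda_T\le1$.

\section{Conclusion}\label{conclusion}

We have derived the energy of a vortex line in a large, weakly coupled,
trapped Fermi gas from the zero-temperature Eilenberger functional. To
leading order only the region where the local gap exceeds
$\hbar\omega_\perp$ takes part. The core, the edge of this region and the
shell outside it together contribute a relative correction of at most
$O(\ln^2\Lambda/\Lambda)$. The critical frequency (\ref{Oc}) replaces
Eq.~(\ref{BV}). It is larger at leading order for all $0<\eta<1$, and it
remains positive where the earlier expression changes sign. In spherical
and oblate traps no bent or displaced line has a lower threshold at this
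order.

The derivation is carried out within quasiclassical theory, which omits
the shell structure of the trap. The amplitude of the pairing field is
varied freely, but it is taken nonnegative and the phase is prescribed
subject to Eq.~(\ref{phase}). Finally, the result is asymptotic. We have
not computed the subleading terms, to which the constant $D$ belongs, and
they would be needed for an accurate prediction at present particle
numbers.

\appendix*
\section{Properties of the Riccati equations}

The terms containing $f$ and $U$ in Eq.~(\ref{riccati}) generate
automorphisms of the unit disk. The term containing $\nu$ contracts
hyperbolic distances at a rate of at least $2\re\nu$. The bounded solution
$\alpha_+$ is therefore unique, and it is the limit of solutions started
in the distant past. The same is true of $\alpha_-$ with time reversed.
Both are analytic in $\nu$ for $\re\nu>0$.

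To derive Eq.~(\ref{var}), put $\zeta=\nu+iU$ and
$y=\alpha_-/(1+\alpha_+\alpha_-)$. Equation~(\ref{riccati}) gives
\begin{align}
\dot y&=2(\zeta+f\alpha_+)y-f,\\
\delta\dot\alpha_+&=-2(\zeta+f\alpha_+)\delta\alpha_+
+(1-\alpha_+^2)\delta f-2i\alpha_+\delta U.\nonumber
\end{align}
The average of $d(y\,\delta\alpha_+)/dt$ vanishes, so
\begin{equation}
\av{f\,\delta\alpha_+}
=\av{y(1-\alpha_+^2)\delta f-2iy\alpha_+\delta U}.
\end{equation}
Since $\alpha_++y(1-\alpha_+^2)=h$ and $-2y\alpha_+=g-1$, we obtain
$\delta\av{f\alpha_+}=\av{h\,\delta f+i(g-1)\delta U}$. This is
Eq.~(\ref{var}).

We turn to Eq.~(\ref{herglotz}). The function $g$ has positive real part
because $|\alpha_+\alpha_-|<1$. So does
\begin{equation}
g+ih=2\left[\frac{1-i\alpha_+}{1+i\alpha_+}
+\frac{1-i\alpha_-}{1+i\alpha_-}\right]^{-1}.
\end{equation}
By the Herglotz theorem~\cite{Donoghue}, any function that is analytic and
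has positive real part for $\re\nu>0$ can be written as
\begin{equation}
G(\nu)=c_1\nu+ic_2+\int d\mu(x)
\left[\frac1{\nu+ix}+\frac{ix}{1+x^2}\right],
\end{equation}
with $c_1\ge0$, $c_2$ real, and $\mu$ a positive measure. For $0<\nu<W$
this gives
\begin{equation}
|\im G(\nu)-\im G(W)|\le\int d\mu(x)\,
\frac{|x|}{\nu^2+x^2}\,\frac{W^2}{W^2+x^2}.
\end{equation}
The integral of the right-hand side over $\nu$ is at most
$(\pi/2)W\re G(W)$, which proves Eq.~(\ref{herglotz}). It also shows that
the frequency integrals in Eq.~(\ref{var}) converge absolutely at small
$\nu$, so they may be exchanged with the other integrations.

\begin{thebibliography}{99}
\bibitem{Zwierlein} M. W. Zwierlein, J. R. Abo-Shaeer, A. Schirotzek,
C. H. Schunck, and W. Ketterle, Nature {\bf 435}, 1047 (2005).
\bibitem{BV} G. M. Bruun and L. Viverit, Phys. Rev. A {\bf 64}, 063606
(2001).
\bibitem{Nygaard} N. Nygaard, G. M. Bruun, C. W. Clark, and D. L. Feder,
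Phys. Rev. Lett. {\bf 90}, 210402 (2003).
\bibitem{Bausmerth} I. Bausmerth, A. Recati, and S. Stringari, Phys. Rev.
Lett. {\bf 100}, 070401 (2008).
\bibitem{Urban} M. Urban and P. Schuck, arXiv:0804.0355.
\bibitem{Warringa} H. J. Warringa and A. Sedrakian, arXiv:1105.3644;
H. J. Warringa, arXiv:1201.2856.
\bibitem{GMB} L. P. Gorkov and T. K. Melik-Barkhudarov, Sov. Phys. JETP
{\bf 13}, 1018 (1961).
\bibitem{Eilenberger} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968).
\bibitem{Baranov} M. A. Baranov, arXiv:cond-mat/9801142.
\bibitem{Schopohl} N. Schopohl, arXiv:cond-mat/9804064.
\bibitem{Koch} H. Koch and X. Liao, arXiv:1801.08386.
\bibitem{AR} A. Aftalion and T. Rivi\`ere, Phys. Rev. A {\bf 64}, 043611
(2001).
\bibitem{AJ} A. Aftalion and R. L. Jerrard, Phys. Rev. A {\bf 66}, 023611
(2002).
\bibitem{Donoghue} W. F. Donoghue, \emph{Monotone Matrix Functions and
Analytic Continuation} (Springer, Berlin, 1974).
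\end{thebibliography}

\end{document}
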